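\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\begin{document}
\parskip 10pt plus 1pt
\title{VAN DER WAERDEN'S COLOURING THEOREM AND THE CLASSIFICATION OF FERROMAGNETIC PATTERNS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all finite patterns $X\subset\Z^d$, and all numbers of colours, for which every large spin configuration has a dilate $\alpha X$ that is monochromatic asymptotically at least as often as in a paramagnet. For Ising spins these are the patterns of at most three points and the parallelograms in $\Z$. In every other case we construct configurations that defeat all dilations at once. This also extends the Sah--Sawhney--Zhao classification of popular differences from small densities to all densities.

PACS NO: 75.10.Hk, 02.10.Ox
\end{abstract}

\newpage
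In its multidimensional form, due to Gallai, Van der Waerden's (VDW) theorem reads as follows $^{1)}$:

Fix a finite set $X\subset\Z^d$ and a number $m$ of colours. If $N$ is large enough, every $m$-colouring of the box $\{1,\dots,N\}^d$ contains a monochromatic copy $\alpha X+\beta$ with $\alpha\ge1$.

Chaudhury, Gangopadhyay and Paul $^{2)}$ read the colours as spins. Taking two points for $X$, they showed that the dilation $\alpha=2$ turns the alternating Ising chain into a ferromagnetic one. A sequel $^{3)}$ treated three points and the three-colour chain of period three. Each of these results concerns one periodic configuration. Here we decide, for every pattern, dimension and number of colours, whether an \emph{arbitrary} configuration can be brought to the ferromagnetic side by a dilation.

Let $|X|=k\ge2$ and $m\ge2$. For a colouring of the box and an integer $\alpha\ne0$ put
$$\rho_i(\alpha)=N^{-d}\,\#\{\beta:\ \alpha X+\beta\text{ lies in the box and has colour }i\},\qquad \rho=\sum_{i=1}^m\rho_i. \eqno(1)$$
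A paramagnet, with independent uniform colours, has bulk value $\rho=m^{1-k}$. We call $X$ \emph{ferromagnetic for $m$ colours} if, for each $\eta>0$ and all large $N$, every colouring has some $\alpha\ge1$ with $\rho(\alpha)\ge m^{1-k}-\eta$.

The name comes from the Ising case. The sum of all products of a positive even number of the $k$ spins is $2^{k-1}-1$ on a monochromatic copy and $-1$ otherwise. So, apart from boundary terms, $1-2^{k-1}\rho(\alpha)$ is the energy per site of a ferromagnetic hamiltonian on the dilated lattice.

A \emph{parallelogram} is a set of four distinct points, possibly collinear, which can be labelled so that $x_1+x_4=x_2+x_3$. Our results are the following.

(I) {\it The pattern $X\subset\Z^d$ is ferromagnetic for $m$ colours if and only if one of these conditions holds:
\begin{itemize}
\item[(a)] $k=2$;
\item[(b)] $k=3$, and either $d=1$ or $m=2$;
\item[(c)] $d=1$ and $X$ is a parallelogram.
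\end{itemize}
In every other case there are $c>0$ and, for all large $N$, colourings with $\rho(\alpha)\le m^{1-k}-c$ for every $\alpha\ne0$.}

(II) {\it Suppose that $k\ge4$ and that (c) fails. Let $\delta_1,\dots,\delta_m>0$ have sum $1$. Then there are $c>0$ and, for all large $N$, colourings with colour frequencies $\delta_i+o(1)$ such that $\rho_i(\alpha)\le\delta_i^k-c$ for every colour $i$ and every $\alpha\ne0$.}

For example, there are Ising chains in which each common difference carries fewer than $(1/16-c)N$ monochromatic five-term progressions. For four-term progressions the corresponding bound $1/8$ cannot be undercut.

The closest earlier work concerns a single set of density $\delta$ and asks for a ``popular'' $\alpha$, one that gives at least $(\delta^k-o(1))N^d$ copies. Green $^{4)}$ found such an $\alpha$ for three points in $\Z$, and Green and Tao $^{5)}$ for parallelograms in $\Z$. Ruzsa $^{6)}$ gave a counterexample for five-term progressions. Sah, Sawhney and Zhao $^{7)}$ completed the classification: every other pattern with $k\ge3$ fails when $\delta$ is small enough. Their proof for four points in $\Z$ uses a computer. For colourings, Fox and Pham $^{8)}$ noted the analogue of Green's theorem.

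A sparse counterexample gives no information about its complement, so these results leave the Ising problem open. In fact the two classifications differ, since a triangle in $\Z^2$ fails for sets but is ferromagnetic for two colours. There are also colourings with few monochromatic copies \emph{on average} over $\alpha$ $^{9,10)}$. That is a weaker property, which occurs even for four-term progressions. The sufficiency of (a)--(c) follows from known arguments. The new assertions are their necessity and (II).

We first dispose of sufficiency. We then reduce the counterexamples to the construction of certain spin waves. These are built for $k\ge6$, then for $k=4,5$, which is the hardest case, and finally for the remaining patterns in higher dimensions.

Attach to a site $n$ of colour $i$ the $i$-th unit vector of $\mathbb R^m$ minus $(1/m,\dots,1/m)$. Call this vector $\sigma_n$, and set $\sigma_n=0$ outside the box. Inside the box, $\sigma_n\cdot\sigma_{n'}+1/m$ is the indicator that the two colours agree. Put $\Delta(h)=N^{-d}\sum_n\sigma_n\cdot\sigma_{n+h}$. Then
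$$0\le N^{-d}\sum_n\Big|\sum_{a=1}^L\sigma_{n+ah}\Big|^2=L\Delta(0)+2\sum_{\alpha=1}^{L-1}(L-\alpha)\Delta(\alpha h). \eqno(2)$$
Thus the mean of $\Delta(\alpha h)$, with weights proportional to $L-\alpha$, is at least $-\Delta(0)/(L-1)$, for every $h$.

Up to $O(\alpha/N)$ we have $\rho(\alpha)=1/m+\Delta(\alpha(x_1-x_2))$ when $k=2$. When $k=3$ and $m=2$, a triple has either one or three agreeing pairs, and so $\rho(\alpha)=\frac14+\frac12\sum_{i<j}\Delta(\alpha(x_i-x_j))$ with the same error. In both cases some $\alpha<L$ satisfies $\rho(\alpha)\ge m^{1-k}-1/(L-1)-O(L/N)$.

Now let $X\subset\Z$ be a triple or a parallelogram. We use the theorems of Green and of Green and Tao in this form: for $\eta>0$ and large $N$, a set $A\subset\{1,\dots,N\}$ of density $\delta$ contains at least $(\delta^k-O(\eta))N$ translates of $\alpha X$ for some $1\le\alpha\le\eta N$. The bound on $\alpha$ is absent from their statement, so we recall how their method (Ref.~5, Section 5) gives it.

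For any growth function $\mathcal F$, their regularity lemma (Theorem 1.2) gives a bounded $M$ and a splitting $1_A=f_{\rm nil}+f_{\rm sml}+f_{\rm unf}$. Here $\|f_{\rm sml}\|_2\le\eta$ and $\|f_{\rm unf}\|_{U^3}\le1/\mathcal F(M)$, and both $f_{\rm nil}$ and $f_{\rm nil}+f_{\rm sml}$ lie in $[0,1]$. The term $f_{\rm nil}(n)=F(g(n)\Gamma,\,n\bmod q,\,n/N)$ is an $(\mathcal F(M),N)$-irrational virtual nilsequence of degree at most $2$ and complexity at most $M$. We may take $0\le F\le1$. The nilmanifold $G/\Gamma$ is fibred by the central torus $K=G_{(2)}/\Gamma_{(2)}$, and on the base torus $g(n)$ moves by a rotation $\omega$.

Choose $\tau\le\eta$ small in terms of $\eta$ and $M$. Average over the multiples $\alpha$ of $q$ in $[1,\tau N]$ with weight $b(\alpha\omega)$, where $b\ge0$ is a Lipschitz bump of radius $\tau$ at the origin. If $\mathcal F$ grows fast enough, $f_{\rm unf}$ is negligible, by Fourier expansion of the weight and the generalised von Neumann theorem. The term $f_{\rm sml}$ changes each density by $O(\eta)$. So does freezing the last two arguments of $F$ along a copy.

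By their counting lemma (Theorem 1.11), the tuples $(g(n+\alpha x)\Gamma)_{x\in X\cup\{0,1\}}$ equidistribute among the tuples $(g_0g_1^xg_2^{x^2}\Gamma)_x$ with $g_0,g_1\in G$ and $g_2\in G_{(2)}$. This remains true with $n$ confined to a class modulo $q$ and an interval of length $\tau N$. On the support of the weight we can choose $g_0$ bounded and $g_1$ within $O_M(\tau)$ of $G_{(2)}$. Up to $O(\eta)$, the averaged density is therefore the mean, over $\xi\in G/\Gamma$ and the frozen arguments, of
$$\int_{K^3}\prod_{x\in X}F(\kappa_0\kappa_1^x\kappa_2^{x^2}\xi)\,d\kappa_0\,d\kappa_1\,d\kappa_2 . \eqno(3)$$
Expand $F$ in characters $\chi$ on the fibre. For a triple, (3) equals $\hat F(0)^3$. For a parallelogram it equals $\sum_\chi|\hat F(u\chi)|^2|\hat F(v\chi)|^2\ge\hat F(0)^4$, where $(u,-v,v,-u)$ is the primitive integer vector annihilating quadratics on $X$. Jensen's inequality gives $\delta^k-O(\eta)$, as required.

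Given a colouring, shift its $i$-th class by $(i-1)N$ and let $A$ be the union of the shifted classes. Then $A$ has density $1/m$ in $\{1,\dots,mN\}$. Only $O(\alpha)$ translates of $\alpha X$ meet two of the $m$ blocks. Hence $\rho(\alpha)\ge m\cdot m^{-k}-O(\eta)$ for some $\alpha\ge1$. This proves the sufficiency of (a)--(c).

We turn to the counterexamples. Write $\T=\mathbb R/\Z$ and $e(\xi)=\exp(2\pi i\xi)$. Fix degrees $s_1,\dots,s_D\ge1$. A \emph{phase} is a nonzero map $P:\Z^d\to\Z^D$ whose $\nu$-th coordinate is a homogeneous integer polynomial of degree $s_\nu$, possibly zero. A \emph{wave} is a finite sum
$$f(n)=\sum_P z_P\,e(\theta\cdot P(n)),\qquad z_{-P}=\overline{z_P}, \eqno(4)$$
with a parameter $\theta\in\T^D$.

Assign one term of (4), with phase $P_x$, to each point $x$ of a set $S\subset X$. Call the assignment \emph{resonant} if $\sum_{x\in S}P_x(n+x)$ is a constant $q\in\Z^D$. By homogeneity, for any $\alpha\ne0$ the sum $\sum_xP_x(n+\alpha x)$ is constant in $n$ exactly when the assignment is resonant. Its coordinates are then $\alpha^{s_\nu}q_\nu$. Define the real trigonometric polynomials
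$$C_j(t)=\sum_{S\subset X,\ |S|=j}\ \ \sum_{\rm resonant}\ \Big(\prod_{x\in S}z_{P_x}\Big)e(q\cdot t),\qquad t\in\T^D. \eqno(5)$$
The resonant part of the $j$-point correlations at dilation $\alpha$ is $C_j(t)$ evaluated at
$$t=V(\alpha)\theta,\qquad V(\alpha)={\rm diag}(\alpha^{s_1},\dots,\alpha^{s_D}). \eqno(6)$$
We say that the wave is \emph{frustrating of order $j$} if $C_1,\dots,C_{j-1}$ vanish identically and $C_j(t)<0$ for all $t$.

(A) {\it Suppose that $X$ has a frustrating wave of order $j$. If $j$ is even, the conclusion of (II) holds. If $j$ is odd, that conclusion holds for the first colour, and the last assertion of (I) holds for $m\ge3$.}

To prove this, take a prime $p\ge N$ with $p=(1+o(1))N$. Choose $\theta$ uniformly in $(p^{-1}\Z/\Z)^D$, so that $f$ is a function on $(\Z/p\Z)^d$. Consider a non-resonant assignment. In some coordinate of $\sum_xP_x(n+\alpha x)$, some nonconstant monomial in $n$ has as coefficient a fixed nonzero integer times a power of $\alpha$. For large $p$ and $0<|\alpha|<p$, this monomial has a uniformly distributed coefficient modulo $p$ in $p\theta\cdot\sum_xP_x(n+\alpha x)$. That coefficient vanishes with probability $1/p$.

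The number of assignments is bounded. Hence there is $\tau>0$, depending only on $X$ and the wave, such that for some $\theta$ none of these coefficients vanishes for any $0<|\alpha|\le\tau p$. Fix this $\theta$. By Weyl's inequality every non-resonant term has mean $o(1)$ over $(\Z/p\Z)^d$, uniformly for such $\alpha$.

Let $v=(m-1,-1,\dots,-1)$ and let $\kappa>0$ be small. Colour the sites of $(\Z/p\Z)^d$ independently, giving $n$ colour $i$ with probability $\delta_i+\kappa v_if(n)$. For $0<|\alpha|\le\tau p$, the expected density of copies of colour $i$ is
$$\delta_i^k+\delta_i^{k-j}\kappa^jv_i^j\,C_j(V(\alpha)\theta)+O(\kappa^{j+1})+o(1). \eqno(7)$$
On restricting the colouring to the box, (7) is an upper bound for the expectation of $\rho_i(\alpha)$. For $|\alpha|>\tau p$, at most $(1-\tau)N^d$ copies fit in the box, so this expectation is at most $(1-\tau)(\delta_i^k+O(\kappa))$. For $|\alpha|\ge N$ there are no copies.

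For a given $\alpha$, each site lies in at most $k$ copies. The bounded differences inequality and a union bound over $\alpha$ show that, with probability tending to one, all these densities and the colour frequencies are within $o(1)$ of their expectations.

By compactness, $C_j$ is bounded above by a negative constant. For a small fixed $\kappa$, every colour with $v_i^j>0$ therefore has a uniform deficit. This covers all colours when $j$ is even, and the first colour when $j$ is odd. Phases are nonconstant, so $C_1=0$ and an odd order is at least $3$. Then $\sum_iv_i^j>0$ for $m\ge3$, and we sum (7) over $i$ with $\delta_i=1/m$. This proves (A).

Perturbing the uniform colouring and isolating the lowest surviving order is a standard step for averaged counts $^{10,11)}$. The difficulty here is that $C_j$ must be negative at \emph{every} $t$.

Until further notice let $X\subset\Z$. For a finite set $S\subset\Z$ define the lattice
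$$R_s(S)=\Big\{r\in\Z^S:\ \sum_{x\in S}r_xx^l=0\ \text{ for }0\le l\le s\Big\}. \eqno(8)$$
Its rank is $\max(|S|-s-1,0)$. A function on $S$ is orthogonal to $R_s(S)$ exactly when it agrees with a polynomial of degree at most $s$.

Several of our waves have the form
$$f(n)=\sum_{y\in Y}2a_y\cos\big(2\pi\theta\cdot P_y(n)\big),\qquad Y\subset X,\quad a_y\in\mathbb R,\quad\prod_{y\in Y}a_y=-1. \eqno(9)$$
An assignment then consists of a map $\pi:S\to Y$ and signs $\epsilon_x=\pm1$. Its coefficient is $\prod_xa_{\pi(x)}$, which equals $-1$ when $\pi$ is a bijection. We write
$$w_l(y)=\sum_{x:\,\pi(x)=y}\epsilon_xx^l .$$

Suppose first that $k\ge6$, and choose any six points $Y\subset X$. Introduce one coordinate for each $s=1,2,3,4$ and each vector $r$ in a basis of $R_s(Y)$. Let that coordinate of $P_y(n)$ be $r_yn^s$. Expanding $(n+x)^s$ shows that an assignment is resonant exactly when
$$w_l\text{ agrees on }Y\text{ with a polynomial of degree at most }l+1,\qquad l=0,1,2,3. \eqno(10)$$
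Let $1\le|S|\le6$. The function $w_0$ is affine and integer valued, and $\sum_y|w_0(y)|\le6$. The moduli of six distinct integers add up to at least $9$. So $w_0$ is constant, with value $0$ or $\pm1$.

If $w_0=0$, each fibre of $\pi$ has equally many signs of the two kinds. At most three fibres are then nonempty, so $w_1$ has three zeros and vanishes by (10). This excludes fibres of size two, and only one nonempty fibre is left. Now $w_2$ and $w_3$ have five zeros and vanish too. Thus $S$ splits into two disjoint sets, of equal size at most three, with the same first three power sums. Newton's identities make this impossible.

If $w_0=\pm1$, then $|S|=6$, the map $\pi$ is a bijection and the signs are equal. By (10), $\pi^{-1}$ is given by a polynomial of degree at most two whose square agrees with a cubic at six points. It is therefore affine. (This rigidity of the parabola also underlies Ruzsa's example $^{6)}$.) By (8) we then have $q=0$. The identity map of $Y$ is resonant, so $C_6$ is a negative constant. {\it Every pattern of at least six points in $\Z$ has a frustrating wave of order six.}

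Now let $k=4$ or $5$, with $X$ not a parallelogram. We must work at order four, where unwanted resonances cannot all be excluded. We shall build one wave that controls the terms with no quadratic oscillation, and a second wave that is strongly negative at $t=0$. An average over dilations will combine the two.

For a four-point set $S$, the lattice $R_2(S)$ is generated by a vector $c^S$ with
$$c^S_x\ \propto\ \prod_{x'\in S\setminus\{x\}}(x-x')^{-1}. \eqno(11)$$
For a parallelogram $x_1<x_2<x_3<x_4$ this vector is $(u,-v,v,-u)$, with $v/u=(x_4-x_1)/(x_3-x_2)>1$. We call $v/u$ the \emph{ratio} of the parallelogram.

Each of the three splittings of a four-point set into two pairs has a \emph{skew}: the larger of the two distances divided by the smaller. A skew can equal $1$ only for a parallelogram. Label the points in any order and let $d_{ij}$ be their distances. Then (11) gives
$$\Big|\frac{c_1}{c_2}\Big|\cdot\Big|\frac{c_3}{c_4}\Big|=\Big(\frac{d_{24}}{d_{13}}\Big)^2,\qquad \Big|\frac{c_1}{c_2}\Big|\cdot\Big|\frac{c_4}{c_3}\Big|=\Big(\frac{d_{23}}{d_{14}}\Big)^2. \eqno(12)$$
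For a four-point set $Y\subset X$, join $y$ and $y'$ by an edge when $|c^Y_y/c^Y_{y'}|$ or its inverse is the ratio of some parallelogram in $X$.

(B) {\it There is a four-point set $Y\subset X$, not a parallelogram, whose graph has no two disjoint edges.}

Suppose that two disjoint edges have ratios $\zeta\ge\zeta'$. By (12), both $\zeta\zeta'$ and $\zeta/\zeta'$ are squares of skews of $Y$. If $Y$ is not a parallelogram, this forces $\zeta\ne\zeta'$. So any non-parallelogram $Y$ will do when $X$ contains at most one parallelogram.

Otherwise $k=5$ and two parallelograms share three points $a,b,b'$. With suitable labels the other two points are $a\pm(b-b')$. A rational affine map preserves ratios and skews, and it brings $X$ to the form $\{-1,0,1,w,w+1\}$ with $w\ge-1/2$ and $w\ne0,1$.

If $w=-1/2$ or $w=2$, then $X$ is an arithmetic progression and its ratios are $2$ and $3$. As $6$ is not a rational square, any non-parallelogram $Y$ again works.

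For other $w$, the only parallelograms are $\{-1,0,w,w+1\}$ and $\{0,1,w,w+1\}$. Up to inversion their ratios are $(w+2)/|w|$ and $(w+1)/|w-1|$. Take $Y=\{-1,1,w,w+1\}$, whose skews are
$$2,\qquad U=\frac{w+2}{|w-1|},\qquad U'=\frac{w+1}{|w|}.$$
Two disjoint edges would make $UU'$ the square of a skew, so that $U=U'$ or $UU'=4$. For $w\ne-1/2$ the first equation gives $2w^2+2w-1=0$. The second gives $3w^2-7w-2=0$ or $5w^2-w+2=0$. None of these has a rational root, and (B) follows.

Fix this $Y$ and write $c_y=c_y^Y$. Take a basis $\gamma',\gamma''$ of $R_1(Y)$ and put $\gamma_y=(\gamma'_y,\gamma''_y)$. Our first wave $f_0$ is (9) with
$$P_y(n)=(c_yn^2,\ \gamma_yn)\in\Z\times\Z^2. \eqno(13)$$
Quadratic phases with the frequencies $c_y$ appear in Ref.~7. The linear coordinates serve to remove further resonances. An assignment is resonant exactly when $w_0$ is affine and the vector $r_x=\epsilon_xc_{\pi(x)}$ lies in $R_1(S)$. Its constant is $q=(q_1,q_2)\in\Z\times\Z^2$, with $q_1=\sum_xr_xx^2$.

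Let $1\le|S|\le4$. Since $r\ne0$, resonance needs $|S|\ge3$. A nonconstant $w_0$ would take the values $\{-1,0,1,2\}$ or their negatives. Then $Y$ would be an arithmetic progression, and hence a parallelogram. So $w_0$ is $0$ or $\pm1$. In either case $|S|=4$, and therefore $C_1=C_2=C_3=0$.

If $w_0=\pm1$, then $\pi$ is a bijection and the coefficient is $-1$. Two of these terms come from the identity map of $Y$ and have $q=0$.

If $w_0=0$, the entries of $r$ form two opposite pairs $\pm c_y$ and $\pm c_{y'}$, and the coefficient is $a_y^2a_{y'}^2$. If also $q_1=0$, then $r$ is a multiple of $c^S$. By (12), $S$ is a parallelogram, and so $yy'$ is an edge.

By (B), some vertex lies on all edges or on none. Let $\eta>0$ be small. In the first case give that vertex the amplitude $-\eta^3$ and the others $\eta^{-1}$. In the second case give it $-\eta^{-3}$ and the others $\eta$. (Unequal amplitudes are used to the same end by Dong, Li and Zhao $^{11)}$.) Every edge then has $a_y^2a_{y'}^2=\eta^4$. We fix $\eta$ so that the terms with $w_0=0$ and $q_1=0$ have total coefficient at most $1$. Let $W$ be the sum of the moduli of the coefficients of all resonant four-point assignments of $f_0$.

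The terms with $q_1\ne0$ may be much larger than the negative ones, and the second wave is designed to offset them. It is a Fourier-side variant of the quadratic constructions of Gowers and Wolf $^{9)}$, with generic frequency vectors as in the work of Altman and Liebenau $^{11)}$. For a real trigonometric polynomial $H(\xi)=\sum_rh_re(r\xi)$ put
$$A_s=\sum_{S\subset X,\ |S|=4}\ \ \sum_{r\in R_s(S)}\ \prod_{x\in S}h_{r_x},\qquad s=1,2. \eqno(14)$$

(C) {\it Let $X\subset\Z$ be any finite set of at least four points, and let $\eta,Z>0$. There is an $H$, with all frequencies of modulus greater than $Z$, such that $A_1=-1$ and $|A_2|\le\eta$. Moreover, suppose that $S\subset X$, $|S|\le4$, and that each entry of $r\in R_1(S)$ is a frequency of $H$ or has modulus at most $Z$. Then the number of entries which are frequencies of $H$ is $0$ or $4$.}

For the proof let $Y$ be any four points of $X$, parallelogram or not, and define $c_y$ and $\gamma_y$ as above. An affine function with two zeros vanishes, so any two of the vectors $\gamma_y$ are independent. Every vector of $R_1(Y)$ has the form $r_y=c_y(a+by)$, whence
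$$\sum_{y\in Y}r_y^2/c_y=0\qquad(r\in R_1(Y)). \eqno(15)$$
Choose signs $b_y$ with product $-1$, a large integer $M$ and a much larger integer $L$. Set
$$H(\xi)=\sum_{y\in Y}\ \sum_{|j|\le M}2b_y\cos2\pi\Big((L^2\gamma'_y+L\gamma''_y+j)\,\xi+\frac{\sqrt2\,j^2}{c_y}\Big). \eqno(16)$$
When $L$ is large, the equations (8) hold for the vectors in question only if they hold separately for the coefficients of $L^2$, $L$ and $1$.

Let $S'\ne\emptyset$ be the set of points carrying frequencies of $H$, with labels $\pi(x)\in Y$ and signs $\epsilon_x$. Both coordinates of $(\epsilon_x\gamma_{\pi(x)})_{x\in S'}$ lie in $R_1(S')$. If $\pi$ is not constant, these two vectors are independent. Then $|S'|=4$ and they span $R_1(S')$ over $\mathbb Q$. The four vectors $\gamma_{\pi(x)}$ are thus pairwise independent, and $\pi$ is a bijection. If $\pi$ is constant, then $\epsilon\in R_1(S')$. In that case $S'$ is a parallelogram and $\epsilon=\pm(1,-1,-1,1)$ in increasing order. This proves the last assertion of (C).

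Each surviving triple $(S,\pi,\epsilon)$ contributes to $A_1$ the amount
$$\prod_{x\in S}b_{\pi(x)}\sum_{j\in R_1(S),\ \max|j_x|\le M}e\Big(\sqrt2\sum_{x\in S}\frac{\epsilon_xj_x^2}{c_{\pi(x)}}\Big). \eqno(17)$$
If the quadratic form vanishes on the rank two lattice $R_1(S)$, the inner sum is asymptotic to a positive multiple of $M^2$. Otherwise the form has an irrational coefficient, and the sum is $o(M^2)$ by Weyl's theorem.

For constant $\pi$ the form does not vanish, since at $j=c^S$ it is a nonzero multiple of $u^2-v^2$. For bijective $\pi$ the prefactor is $-1$, and by (15) the form vanishes for the identity map of $Y$ with equal signs. So $A_1$ is negative and of order $M^2$. On the other hand $A_2=O(M)$, because $R_2(S)$ has rank one. Rescaling $H$ proves (C).

The averaging rests on a sparse random sample of a multiplicative F\o lner set.

(D) {\it Given $Q\ge1$ and $\eta>0$, there are nonzero integers $\ell_i,\ell'_i$ $(1\le i\le J)$ and a function $\varphi:\T\to[0,1]$, with $\varphi(0)=1$, having two properties. First, there is no relation $\sum_in_i\ell_i=0$ with integers $|n_i|\le Q$ of which between one and four are nonzero. Second, for all $t,t'\in\T$ and all integers $1\le|q|\le Q$,}
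$$\Big|\frac1J\sum_{i=1}^Je(q\ell_it+\ell'_it')-\varphi(t)\varphi(t')\Big|\le\eta. \eqno(18)$$

We may enlarge $Q$ so that $Q\ge23$ and $1/(Q-1)\le\eta/8$. For a large integer $E$, let $\Phi$ consist of the numbers $\pm\prod_{p\le Q}p^{e_p}$, with $p$ prime and $0\le e_p<E$. Then $|\Phi|\ge E^9$. Let $\varphi_0(t)$ be the mean of $e(\ell t)$ over $\ell\in\Phi$, which is real.

Multiplication by $q$ moves only a fraction $O_Q(1/E)$ of $\Phi$ outside $\Phi$. Hence $\varphi_0(qt)=\varphi_0(t)+O_Q(1/E)$ uniformly in $t$, and
$$0\le\frac1{|\Phi|}\sum_{\ell\in\Phi}\Big|\sum_{q=1}^Qe(q\ell t)\Big|^2=Q+Q(Q-1)\varphi_0(t)+O_Q(1/E).$$
Put $\varphi=\max(\varphi_0,0)$. For large $E$ it follows that $\varphi_0(qt)\varphi_0(t')$ is within $\eta/2$ of $\varphi(t)\varphi(t')$.

Take $J=E^2$ and draw all the $\ell_i,\ell'_i$ independently and uniformly from $\Phi$. There are $O_Q(E^8)$ forbidden relations, and each holds with probability at most $E^{-9}$.

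At a fixed point $(t,t')$, Hoeffding's inequality puts $J^{-1}\sum_ie(\ell_it+\ell'_it')$ within $\eta/4$ of $\varphi_0(t)\varphi_0(t')$, except with probability $\exp(-\Omega(\eta^2E^2))$. Both functions have Lipschitz constant $\exp(O_Q(E))$. A union bound over a net of $\exp(O_{Q,\eta}(E))$ points therefore makes them uniformly $\eta/2$-close, with probability tending to one. Both properties hold for large $E$, which proves (D).

We can now assemble the wave. Apply (C) with $Z=\max_y|c_y|$ and $|A_2|\le1/(4W)$, and put
$$f_1(n)=f_0(n)+W^{1/4}H(\theta_1n^2).$$
By (C), no resonance on at most four points mixes the two summands, and none occurs on fewer than four points. Every phase of $f_1$ has the form $(rn^2,\gamma n)$ with $r\ne0$.

Take the integers given by (D), with $Q$ large and $\eta$ small in terms of $f_1$ and $X$. Let $f$ be the sum of $J$ copies of $f_1$, where in the $i$-th copy each phase $(rn^2,\gamma n)$ is replaced by $(\ell_irn^2,\ell'_i\gamma n)$.

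Consider a resonance of $f$ on at most four points. By the first property in (D), the equations $\sum r_x=\sum r_xx=0$ hold separately on the points using each copy. Every copy that is used thus occupies at least three points, so only one is used. Hence $C_1=C_2=C_3=0$ for $f$, and
$$C_4^{f}(t_1,t_2)=\sum_{i=1}^JC_4^{f_1}(\ell_it_1,\ell'_it_2),\qquad(t_1,t_2)\in\T\times\T^2. \eqno(19)$$

Divide by $J$ and use (18). Up to an error $\eta$, the exponential $e(q_1t_1+q_2\cdot t_2)$ is replaced by $\varphi(q_2\cdot t_2)$ if $q_1=0$, and by $\varphi(t_1)\varphi(q_2\cdot t_2)$ otherwise. We choose $\eta$ so that these errors total at most $1/4$.

Since $0\le\varphi\le1$, the terms of $f_0$ with $q_1=0$ give at most $-2+1$. Its other terms give at most $W\varphi(t_1)$. The terms of $H$ all have $q_2=0$. Their coefficients add up to $WA_1=-W$, and those with $q_1=0$ add up to $WA_2$. Altogether
$$\frac{C_4^f}{J}\le-1+W\varphi(t_1)-W\varphi(t_1)+WA_2\big(1-\varphi(t_1)\big)+\frac14\le-\frac12. \eqno(20)$$
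{\it Every pattern of four or five points in $\Z$, other than a parallelogram, has a frustrating wave of order four.}

Finally let $d\ge2$. Translating $X$ does not change (1), so assume $0\in X$. If an integer linear form $\lambda$ is injective on $X$, composition with $\lambda$ turns a wave for $\lambda(X)$ into a wave for $X$ with the same $C_j$. When $k=4$ and $X$ is not a parallelogram, a generic $\lambda$ keeps it so. The waves above therefore cover everything except triples and parallelograms.

Suppose that such an $X$ is collinear. Take $\lambda$ as before and a nonzero integer linear form $\mu$ that vanishes on $X$. We use the phases $r\lambda(n)\mu(n)$, so that parallel lines see different dilations, a device from Ref.~7. An assignment is resonant exactly when $r\in R_1(\lambda(S))$, and then $q=0$.

For a parallelogram, apply (C) to $\lambda(X)$. The wave $H(\theta\lambda(n)\mu(n))$ has $C_1=C_2=C_3=0$ and $C_4=A_1=-1$. For a triple, let $r$ generate $R_1(\lambda(X))$; its entries are nonzero. The wave $-\sum_x2\cos(2\pi\theta r_x\lambda(n)\mu(n))$ has $C_1=C_2=0$. Each of its resonant triples has a negative coefficient, and there is at least one, so $C_3<0$.

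There remain the triangle and the non-collinear parallelogram. Here we adapt Mandache's idea $^{12)}$ of attaching independent variables to lattice lines. For each pair $\{y,y'\}\subset X$ choose an integer linear form $\lambda_{yy'}$ that vanishes on $y-y'$ but not on the plane of $X$. Give the pair one coordinate, equal to $\lambda_{yy'}(n)^4$ in $P_y$, to $-\lambda_{yy'}(n)^4$ in $P_{y'}$, and to zero in the other phases. Use the wave (9) with $Y=X$.

Up to four distinct translates of the polynomial $\xi^4$ are linearly independent modulo constants, by the Vandermonde determinant. In a resonance the terms must therefore cancel at each value of $\lambda_{yy'}$, and so $q=0$. Also, if $\pi(x)=y$, then for each $y'\ne y$ there is a point $x'\in S\setminus\{x\}$ with $x'-x$ parallel to $y'-y$ and $\pi(x')\in\{y,y'\}$. These $k-1$ directions are distinct, so $S=X$.

For a triangle, $x$ lies on both sides through $y$, and $\pi$ is the identity. For a parallelogram, $x$ lies on the diagonal through $y$, so $\pi(x)$ is $x$ or the opposite vertex. If $\pi(x)=x$, each adjacent vertex $x'$ has $\pi(x')\in\{x,x'\}$, and hence $\pi(x')=x'$. Thus $\pi$ is the identity or the central reflection. In all cases $\pi$ is a bijection, and the identity with equal signs is resonant. So $C_k$ is a negative constant and the lower $C_j$ vanish.

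We have found a frustrating wave of even order for every pattern with $k\ge4$ outside (c), and one of order three for every triple with $d\ge2$. By (A), this completes the proofs of (I) and (II).

Applying (A) to the first colour alone gives a statement about sets. {\it For every pattern with $k\ge3$, other than triples and parallelograms with $d=1$, and for every density $0<\delta<1$, there are sets with at most $(\delta^k-c)N^d$ copies at each nonzero dilation.} The classification of Ref.~7 therefore holds at all densities, with a proof that needs no computer. For small $\delta$ the bounds of Ref.~7 are numerically much stronger than ours, and we have not tried to optimise $c$.

The matrices (6) also give a form to the renormalisation analogy suggested in Ref.~2. They satisfy $V(\alpha)V(\alpha')=V(\alpha\alpha')$, and they are non-invertible on the torus when $|\alpha|\ge2$. The alternating chain has $D=s_1=1$ and $\theta=1/2$, and $V(2)$ sends it to the ferromagnetic point $\theta=0$. For a frustrating wave the leading correlation is negative on the whole torus, so no sequence of dilations can change its sign. We do not know whether such behaviour can occur in a Gibbs state of a finite-range hamiltonian at positive temperature.

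\newpage
\noindent{\bf References}
\begin{enumerate}
\item[1)] M. Lothaire, {\it Combinatorics on Words} (Addison-Wesley, 1983), p.~39.
\item[2)] R. Chaudhury, D. Gangopadhyay and S. K. Paul, Mod. Phys. Lett. {\bf B11}, 923 (1997); cond-mat/9606009.
\item[3)] D. Gangopadhyay and R. Chaudhury, {\it Van der Waerden's colouring theorem and weak-strong duality on the lattice}, cond-mat/9810030.
\item[4)] B. Green, Geom. Funct. Anal. {\bf 15}, 340 (2005).
\item[5)] B. Green and T. Tao, {\it An arithmetic regularity lemma, an associated counting lemma, and applications}, arXiv:1002.2028, as revised in 2020. The linear forms used here are translation invariant and so have the flag property required there.
\item[6)] I. Ruzsa, appendix to V. Bergelson, B. Host and B. Kra, Invent. Math. {\bf 160}, 261 (2005).
\item[7)] A. Sah, M. Sawhney and Y. Zhao, {\it Patterns without a popular difference}, Discrete Analysis 2021:8; arXiv:2004.07722.
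\item[8)] J. Fox and H. T. Pham, {\it Popular progression differences in vector spaces II}, arXiv:1708.08486.
\item[9)] W. T. Gowers, Acta Math. Hungar. {\bf 161}, 756 (2020); J. Wolf, J. Comb. {\bf 1}, 53 (2010).
\item[10)] N. Kam\v{c}ev, A. Liebenau and N. Morrison, {\it On uncommon systems of equations}, arXiv:2106.08986; L. Versteegen, {\it Linear configurations containing 4-term arithmetic progressions are uncommon}, J. Combin. Theory Ser. A {\bf 200} (2023).
\item[11)] D. Dong, A. Li and Y. Zhao, {\it Uncommon linear systems of two equations}, arXiv:2404.17005; D. Altman and A. Liebenau, {\it On the uncommonness of minimal rank-2 systems of linear equations}, arXiv:2404.18908.
\item[12)] M. Mandache, {\it A variant of the corners theorem}, Math. Proc. Cambridge Philos. Soc. {\bf 171} (2021).
\end{enumerate}
\end{document}
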